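# Prequantization by changing the smooth structure of $M\times S^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerman and Malkin proved that differential 2-cocycles form a stack equivalent to the stack of circle bundles with connection. We give a short direct proof. A cocycle defines a smooth structure and a connection on the set $M\times S^1$. Conversely, a bundle with connection defines a cocycle as soon as one picks a point in each fibre, with no continuity required. Descent for differential cocycles, which is the main work in the original proof, becomes a corollary. The same argument treats bundles without connection. For bundles with connection it also covers non-Hausdorff Lie groupoids.

## 1. Introduction

### The theorem

Write $\mathbb T=S^1=\mathbb R/\mathbb Z$. A simplex in a manifold $M$ is *smooth* if it extends smoothly to a neighbourhood of the standard simplex in its affine span. Let $C^n(M;R)$ be the group of all $R$-valued functions on smooth $n$-simplices, with coboundary $\delta$. Forms are regarded as real cochains by integration.

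For $s\in\{1,2\}$, the Hopkins–Singer complex is
$$DC_s^n(M)=\{(c,h,\omega)\in C^n(M;\mathbb Z)\times C^{n-1}(M;\mathbb R)\times\Omega^n(M):\ \omega=0\text{ if }n<s\},$$
$$d(c,h,\omega)=(\delta c,\ \omega-c-\delta h,\ d\omega).$$

A complex $F$ defines a groupoid $\mathcal H^2(F)$. Its objects are the 2-cocycles, and its morphisms $x\to x'$ are the classes $y\in F^1/dF^0$ with $dy=x'-x$. Composition is addition. Put $\mathcal{DC}^2_s(M)=\mathcal H^2(DC_s(M))$. Let $\mathcal B_1$ be the stack of principal $\mathbb T$-bundles, and $\mathcal B_2$ the stack of principal $\mathbb T$-bundles with connection.

Let $\Gamma$ be a Lie groupoid, with nerve $\Gamma_\bullet$ and face maps $\partial_i$.

- For a presheaf of complexes $F$, write $F(\Gamma)$ for the total complex of $F(\Gamma_\bullet)$. Its differential on $F(\Gamma_p)$ is $\sum_i(-1)^i\partial_i^*+(-1)^pd$.
- An *equivariant object* of a presheaf of groupoids is an object $x$ over $\Gamma_0$ with a morphism $\phi:\partial_0^*x\to\partial_1^*x$ such that $\partial_2^*\phi\circ\partial_0^*\phi=\partial_1^*\phi$. A morphism of equivariant objects is a morphism $w:x\to x'$ with $\phi'\circ\partial_0^*w=\partial_1^*w\circ\phi$.

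The equivariant objects of $\mathcal B_2$ are called equivariant bundles with *basic* connection.

**Theorem** (Lerman–Malkin [LM, §4.4]). *The presheaf $\mathcal{DC}^2_2$ is a stack, and there is an equivalence of stacks $\mathrm{Preq}:\mathcal{DC}^2_2\to\mathcal B_2$. It induces:*

1. *for every stack $\mathcal W$, an equivalence $\mathcal Hom(\mathcal W,\mathcal{DC}^2_2)\to\mathcal Hom(\mathcal W,\mathcal B_2)$;*
2. *for every manifold $M$, a bijection from $H^2(DC_2(M))$, the group of differential characters, to the isomorphism classes of bundles with connection on $M$;*
3. *for every Lie groupoid $\Gamma$, a bijection from $H^2(DC_2(\Gamma))$ to the isomorphism classes of $\Gamma$-equivariant bundles with basic connection;*
4. *for every action of a Lie group $G$ on $M$, a bijection from $H^2(DC_2(G\times M\rightrightarrows M))$ to the isomorphism classes of $G$-equivariant bundles with a $G$-invariant connection that vanishes on the vector fields generating the action.*

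*Likewise* [LM, §4.1] *there is an equivalence of stacks $\mathcal{DC}^2_1\to\mathcal B_1$, with the corresponding four consequences for $DC_1$ and bundles without connection.*

### Previous proofs

Differential characters are due to Cheeger and Simons [CS]. Statement 2 is classical. It can be deduced from the classification of bundles by Deligne cohomology [Br, Thm. 2.2.12] and a comparison of the two theories. A direct proof is given by Diez, Janssens, Neeb and Vizman [DJNV, Prop. 2.1 and App. B]. Statement 2 concerns only isomorphism classes on a manifold. The rest of the theorem also requires control of morphisms and of pullbacks.

The shortest argument I know for the categories is the sketch of Hopkins and Singer [HS, §2.3]. They assign to a cocycle the bundle whose local sections are classes of local primitives of that cocycle. They do not verify that these sections glue, or that the construction is fully faithful and essentially surjective. Lerman and Malkin say that they could not fill in the details, for lack of descent statements [LM, §1.2].

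The complete proof in [LM] first establishes descent for singular cochains, by subdivision and a contraction of the Čech complex. It does the same for forms, by partitions of unity, and then for $\mathcal{DC}^2_s$, by a chase in two double complexes. It defines a functor on trivial bundles, extends it by stackification, and takes $\mathrm{Preq}$ to be a quasi-inverse. Krepski and Watts [KW] build on the same descent argument in degree three.

### What is new

The contribution is the proof. It takes from [HS] the idea that local primitives should be local sections. The first step, reduction modulo $\mathbb Z$, is a standard return to the viewpoint of [CS].

The simplification is to put every bundle on the same set $M\times\mathbb T$, and to allow the fibre coordinate $\theta$ to be discontinuous. The familiar formula $A=a+d\theta$ for a connection then holds *globally*, on every bundle, as an identity of $\mathbb T$-valued singular cochains:
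$$A=\pi^*h+\delta\theta .$$
This identity produces the cocycle from the bundle. Morphisms are translations of $M\times\mathbb T$, and pullback maps are $f\times\mathrm{id}$, so all coherence conditions are immediate. I have not found this argument in the literature.

The proof uses no Čech complex, small-simplices theorem, de Rham theorem or stackification. For $s=2$ it uses no partition of unity, which extends the theorem to non-Hausdorff manifolds and groupoids (§6).

Besides Stokes' theorem and the Poincaré lemma, we use three textbook facts.

- **(F1)** A bundle with connection over a convex open subset of $\mathbb R^k$ has a smooth section, given by parallel transport along rays. Hence every smooth simplex in the base of a bundle with connection has a smooth lift.
- **(F2)** Bundles, connections and their isomorphisms glue over open covers. That is, $\mathcal B_1$ and $\mathcal B_2$ are stacks.
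- **(F3)** A morphism of presheaves of groupoids that is an equivalence over each manifold has a quasi-inverse morphism [V, Prop. 3.36].

For $s=1$ only, we also use that every bundle admits a connection.

## 2. Reduction modulo $\mathbb Z$

For a form $\omega$, let $\bar\omega$ be the cochain $\sigma\mapsto\int_\sigma\omega \bmod\mathbb Z$. By Stokes' theorem, $\delta\bar\omega=\overline{d\omega}$. Define a complex
$$E_s^n(M)=\{(h,\omega)\in C^{n-1}(M;\mathbb T)\times\Omega^n(M):\ \omega=0\text{ if }n<s\},\qquad D(h,\omega)=(\bar\omega-\delta h,\ d\omega).$$

**Lemma 1.** *The natural chain map $r(c,h,\omega)=(h\bmod\mathbb Z,\ \omega)$ gives quasi-isomorphisms $DC_s(M)\to E_s(M)$ and $DC_s(\Gamma)\to E_s(\Gamma)$. It induces an equivalence $\mathcal{DC}^2_s(M)\to\mathcal E_s(M):=\mathcal H^2(E_s(M))$.*

*Proof.* The map $r$ is onto, and its kernel consists of the triples $(c,h,0)$ with $h$ integral. On the kernel put $\kappa(c,h,0)=(-h,0,0)$. Then
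$$(d\kappa+\kappa d)(c,h,0)=(-\delta h,h,0)+(c+\delta h,0,0)=(c,h,0).$$
So the kernel is contractible. Since $\kappa$ commutes with pullback, the operator $(-1)^p\kappa$ on $\Gamma_p$ contracts the kernel of the map of total complexes.

The groupoid $\mathcal H^2(F)$ has isomorphism classes $H^2(F)$ and automorphism groups $H^1(F)$. So a quasi-isomorphism induces an equivalence. ∎

Note that $E_s^0=0$, and that $E^2:=E^2_1=E^2_2$. The groupoid $\mathcal E_s(M)$ therefore involves no quotients. An object is a pair $x=(h,\omega)$ with $\delta h=\bar\omega$ and $d\omega=0$. A morphism $x\to x'$ is a pair $y=(g,\alpha)$ with $Dy=x'-x$. Here $g:M\to\mathbb T$ is an **arbitrary function**, and $\alpha$ is a 1-form, required to be zero if $s=2$.

## 3. A calculus lemma

**Lemma 2.**

(a) *A pair $(g,\alpha)\in E^1_1(M)$ satisfies $D(g,\alpha)=0$ if and only if $g$ is smooth and $dg=\alpha$.*

(b) *Every cocycle in $E^2(\mathbb R^n)$ equals $De$ for some $e\in E_1^1(\mathbb R^n)$.*

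(c) *A cocycle in $E^2(M)$ that vanishes on each member of an open cover is zero.*

*Proof.* We first recall why every cocycle $z\in C^1(\mathbb R^n;\mathbb T)$ is a coboundary. Let $\rho_m$ be the path $t\mapsto tm$, and put $u(m)=z(\rho_m)$. Given a path $\gamma$, cut the square $(t_1,t_2)\mapsto t_1\gamma(t_2)$ into two triangles. This shows that $\rho_{\gamma(0)}+\gamma-\rho_{\gamma(1)}-\rho_0$ is a boundary. The constant path $\rho_0$ is the boundary of a constant triangle. Hence $z(\gamma)=u(\gamma(1))-u(\gamma(0))$, that is, $z=\delta u$.

(a) "If" is the fundamental theorem of calculus. Conversely, suppose $\delta g=\bar\alpha$ and $d\alpha=0$. On a coordinate ball write $\alpha=df$. Then $\delta(g-\bar f)=0$, so $g-\bar f$ is constant on the ball.

(b) Given a cocycle $(h,\omega)$, write $\omega=da$. Then $\bar a-h$ is a cocycle, so it equals $\delta u$ for some $u$. Thus $(h,\omega)=D(u,a)$.

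(c) The form component vanishes, so the cocycle is $(h,0)$ with $\delta h=0$. Extend a given path to a smooth map $\gamma:J\to M$ on an open interval $J\cong\mathbb R$. Then $\gamma^*h=\delta u$ for some function $u$ on $J$. Since $\gamma^*h$ vanishes locally, $u$ is locally constant, hence constant. So $h$ vanishes on the path. ∎

For any function $g:U\to\mathbb T$, let $\tau_g$ be the bijection $(m,t)\mapsto(m,t+g(m))$ of $U\times\mathbb T$. For the usual smooth structure and 1-forms $a,a'$ on $U$, part (a) says:
$$\tau_g\text{ is smooth and }\tau_g^*(a'+dt)=a+dt\quad\Longleftrightarrow\quad D(g,\ a-a')=0.\tag{1}$$

## 4. The equivalence

**Step 1: objects.** Let $x\in E^2(M)$ be a cocycle. A *gauge* for $x$ on an open set $U$ is a pair $e=(u,a)\in E_1^1(U)$ with $De=x|_U$. By Lemma 2(b), gauges exist on every coordinate ball.

Let $P_x$ be the set $M\times\mathbb T$, with the obvious projection $\pi$ and $\mathbb T$-action. For every gauge $(u,a)$, declare
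$$\tau_u:U\times\mathbb T\to P_x|_U$$
to be a smooth trivialization in which the connection is $a+dt$.

The transition map between two gauges $(u,a)$ and $(u',a')$ is $\tau_{u-u'}$, and on the overlap $D(u-u',a-a')=x-x=0$. By (1), the transition maps are smooth and match the connection forms. So $P_x$ is a smooth principal bundle with a connection $A_x$. No choices were made.

**Step 2: morphisms.** Let $x,x'$ be cocycles and let $y=(g,\alpha)\in E^1_1(M)$. We claim that
$$\tau_g:P_x\to P_{x'}\text{ is smooth and }\tau_g^*A_{x'}=A_x+\pi^*\alpha\quad\Longleftrightarrow\quad Dy=x'-x.\tag{2}$$

Take gauges $(u,a)$ for $x$ and $(u',a')$ for $x'$ on a coordinate ball $U$. In these trivializations, $\tau_g$ becomes $\tau_{g+u-u'}$. By (1), the left side of (2) holds over $U$ exactly when
$$0=D(g+u-u',\ \alpha+a-a')=(Dy+x-x')|_U .$$
Lemma 2(c) now gives (2).

Every $\mathbb T$-equivariant map $P_x\to P_{x'}$ over $M$ is $\tau_g$ for a unique function $g$. Taking $\alpha=0$ in (2) therefore identifies the morphisms $x\to x'$ of $\mathcal E_2(M)$ with the bundle isomorphisms that preserve connections. Two connections on a bundle differ by $\pi^*\alpha$ for a unique $\alpha$, so (2) also identifies the morphisms of $\mathcal E_1(M)$ with all bundle isomorphisms. Since $\tau_{g+g'}=\tau_g\tau_{g'}$, we obtain fully faithful functors
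$$\mathcal E_s(M)\to\mathcal B_s(M),\qquad x\mapsto P_x,\quad (g,\alpha)\mapsto\tau_g .$$

**Step 3: every bundle occurs.** Let $\pi:P\to M$ be a bundle with connection $A$ and curvature $\omega$, so that $dA=\pi^*\omega$. (If $s=1$, choose any connection.) Pick a point in each fibre. This gives a function $\theta:P\to\mathbb T$, in general discontinuous, with $\theta(p+t)=\theta(p)+t$.

For a path $\gamma$ in $M$, take a smooth lift $\tilde\gamma$ and put
$$h(\gamma)=(\bar A-\delta\theta)(\tilde\gamma).$$
Any other smooth lift is $\tilde\gamma+k$ with $k:[0,1]\to\mathbb T$ smooth. Passing to it changes the values of both $\bar A$ and $\delta\theta$ by $k(1)-k(0)$. So $h$ is well defined, and $x=(h,\omega)$ satisfies
$$D(\theta,A)=\pi^*x.\tag{3}$$
The map $\pi^*$ is injective on forms, and by (F1) it is injective on cochains. Thus (3) gives $Dx=0$.

Let $\sigma$ be a smooth local section of $P$. Pulling (3) back by $\sigma$ shows that $(\theta\circ\sigma,\ \sigma^*A)$ is a gauge for $x$. The equivariant bijection $(\pi,\theta):P\to P_x$ carries the trivialization $(m,t)\mapsto\sigma(m)+t$ to the trivialization $\tau_{\theta\circ\sigma}$. In both, the connection is $\sigma^*A+dt$. Hence $(\pi,\theta)$ is an isomorphism $(P,A)\cong(P_x,A_x)$.

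**Step 4: pullbacks.** Let $f:N\to M$ be smooth. If $e$ is a gauge for $x$, then $f^*e$ is a gauge for $f^*x$. In the corresponding trivializations, the map
$$f\times\mathrm{id}:P_{f^*x}\to P_x$$
is again $f\times\mathrm{id}$. So it is smooth, preserves connections, and identifies $P_{f^*x}$ with $f^*P_x$. These maps respect composition in $f$, and they intertwine $\tau_{g\circ f}$ with $\tau_g$. The functors of Step 2 therefore form a morphism of presheaves of groupoids.

Define $\mathrm{Preq}$ to be the composite
$$\mathcal{DC}^2_s\xrightarrow{\ r\ }\mathcal E_s\longrightarrow\mathcal B_s .$$
By Lemma 1 and Steps 2 and 3, both arrows are equivalences over every manifold. By (F3), they are equivalences of presheaves of groupoids. Since $\mathcal B_s$ is a stack, so is $\mathcal{DC}^2_s$. This proves the main assertion for both values of $s$.

## 5. Statements 1–4

**Statement 1.** Compose with $\mathrm{Preq}$ and with a quasi-inverse of it.

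**Statement 2.** Pass to isomorphism classes.

For completeness, we recall why $H^2(E_2(M))$ is the group of differential characters. A character is a pair $(\omega,\chi)$, where $\omega$ is a 2-form, $\chi:Z_1(M)\to\mathbb T$ is a homomorphism on 1-cycles, and $\chi\circ\partial=\bar\omega$. This condition gives $\overline{d\omega}=0$, and integrating over small simplices shows that $d\omega=0$.

Send the class of $(h,\omega)$ to $(\omega,h|_{Z_1(M)})$. Since $\mathbb T$ is divisible, homomorphisms to $\mathbb T$ extend from subgroups, so this map is onto. If $h$ vanishes on cycles, it factors through $\partial C_1(M)\subset C_0(M)$, and extending again gives $h=\delta g$. So the map is injective.

**Statement 3.** By Lemma 1 we may replace $DC_s(\Gamma)$ by $E_s(\Gamma)$. Because $E^0_s=0$, a total 2-cocycle is a pair $(x,y)\in E^2(\Gamma_0)\times E^1_s(\Gamma_1)$ with
$$Dx=0,\qquad Dy=\partial_0^*x-\partial_1^*x,\qquad \partial_0^*y-\partial_1^*y+\partial_2^*y=0.$$
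These equations say exactly that $(x,-y)$ is an equivariant object of $\mathcal E_s$.

The difference $(x',y')-(x,y)$ is the total differential of $w\in E_s^1(\Gamma_0)$ when
$$x'-x=Dw,\qquad y'-y=\partial_0^*w-\partial_1^*w.$$
These equations say exactly that $w$ is a morphism $(x,-y)\to(x',-y')$.

So $H^2(E_s(\Gamma))$ is the set of isomorphism classes of equivariant objects of $\mathcal E_s$. The equivalence $\mathcal E_s\simeq\mathcal B_s$ and its quasi-inverse are compatible with pullbacks, so they induce an equivalence on equivariant objects.

**Statement 4.** Apply statement 3 to the action groupoid. An equivariant structure on $P$ is a lift $\lambda:G\times P\to P$ of the action that commutes with $\mathbb T$. The connection is basic when $\lambda^*A=\mathrm{pr}_P^*A$. On vectors tangent to $P$, this equation says that $A$ is $G$-invariant. On vectors tangent to $G$, it says that $A$ vanishes on the generating vector fields.

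This completes the proof of the theorem. ∎

## 6. Two complements

**The functor agrees with that of [LM].** There, $\mathrm{Preq}$ is defined as a quasi-inverse of a morphism $\mathrm{DCh}:\mathcal B_2\to\mathcal{DC}^2_2$, which is specified on trivial bundles.

The object $(M\times\mathbb T,a+dt)$ is sent by $\mathrm{DCh}$ to $(0,a,da)$. The reduction of this cocycle has the global gauge $(0,a)$, so our functor returns $(M\times\mathbb T,a+dt)$. A smooth function $f:M\to\mathbb T$ with $df=a'-a$ describes the isomorphism $\tau_{-f}$ from $a+dt$ to $a'+dt$. Its image under $\mathrm{DCh}$ reduces to $(-f,0)$, so our functor returns $\tau_{-f}$.

Thus $\mathrm{Preq}\circ\mathrm{DCh}$ restricts to the inclusion of the trivial bundles. Every bundle is locally trivial and isomorphisms glue, so $\mathrm{Preq}\circ\mathrm{DCh}\cong\mathrm{id}$.

**Non-Hausdorff manifolds.** For $s=2$, no step used that manifolds are Hausdorff or paracompact. The equivalence $\mathcal{DC}^2_2\simeq\mathcal B_2$ and statements 1–4 therefore hold without these assumptions. In particular, statement 3 holds for Lie groupoids with a non-Hausdorff manifold of arrows, as holonomy groupoids of foliations may have.

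The descent proof does not apply in this generality, because the Čech complex of forms need not be exact. Cover the line with two origins by its two copies of $\mathbb R$, with coordinate $v$. The form $d(1/v)$ on the overlap is unbounded near $0$, so it is not a difference of smooth forms on the two copies.

The same example shows that the existence of connections is needed for $s=1$. The bundle with transition function $1/v\bmod\mathbb Z$ admits no connection. In general, Steps 1–3 identify $\mathcal{DC}^2_1(M)$ with the groupoid of those bundles that admit one.
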